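# The Ingham–Karamata theorem with an arbitrary set of boundary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debruyne and Vindas, extending theorems of Allan–O'Farrell–Ransford and Arendt–Batty, proved that a slowly decreasing function tends to zero if its Laplace transform has local pseudofunction boundary behavior off a closed null set on which the partial Fourier integrals are bounded. We show that no restriction on the size of this set is needed. We also replace boundedness by growth conditions on Abel means, and determine exactly which closed exceptional sets are allowed for each rate of growth. The general theorem holds for bounded uniformly continuous functions with values in a Banach space if and only if the space has the analytic Riemann–Lebesgue property.

## 1. Introduction

Throughout, $\tau$ is locally integrable and vanishes on $(-\infty,0)$, and
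$$F(s)=\int_0^\infty \tau(y)e^{-sy}\,dy .$$
A real $\tau$ is *slowly decreasing* if for every $\varepsilon>0$ there are $\delta,x_0>0$ such that $\tau(y)-\tau(x)>-\varepsilon$ for $x_0\le x\le y\le x+\delta$. A complex $\tau$ is slowly decreasing if its real and imaginary parts are.

We call $\tau$ *admissible* if it is slowly decreasing and $F$ converges for $\operatorname{Re}s>0$. The convergence is then absolute, because $\operatorname{Re}\tau$ and $\operatorname{Im}\tau$ are eventually bounded below by a linear function.

We say that $F$ has *pseudofunction behavior* at $it$ if, on some open interval $V\ni t$, the functions $F(\sigma+i\,\cdot)$ converge in $\mathcal D'(V)$ as $\sigma\to0^+$ to a distribution $f$ such that
$$\langle f(\xi),e^{ix\xi}\varphi(\xi)\rangle=o(1)\quad(|x|\to\infty)\qquad\text{for all }\varphi\in\mathcal D(V).$$
Analytic, continuous or $L^1_{loc}$ extension is sufficient for this. *Pseudomeasure behavior* is defined in the same way with $O(1)$. Let $\Sigma(\tau)$ be the closed set of $t\in\mathbb R$ such that $F$ does not have pseudofunction behavior at $it$.

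### Known results

The following is [DV, Theorem 1.3(ii)]; see also [DV, Theorem 5.1].

**Theorem (Debruyne–Vindas).** *Let $\tau$ be admissible, let $E\subset\mathbb R$ be a closed set of Lebesgue measure zero, and let $t_1,\dots,t_N\in\mathbb R\setminus E$. Suppose that*

* **(I)** *$F(s)-\sum_{n=1}^N b_n/(s-it_n)$ has pseudofunction behavior at $it$ for every $t\notin E$;*
* **(II)** *$\sup_{x>0}\left|\int_0^x\tau(y)e^{-ity}\,dy\right|<\infty$ for every $t\in E$.*

*Then $\tau(x)=\sum_{n=1}^N b_ne^{it_nx}+o(1)$ as $x\to\infty$.*

Its predecessors are due to Allan, O'Farrell and Ransford [AOR] for power series and to Arendt and Batty [AB] for Laplace transforms. They also require a closed null set, together with analytic continuation in (I) and a uniform bound in (II).

In a second line of results, Batty, van Neerven and Räbiger [BNR] replace (II), for bounded $\tau$, by the weaker condition
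$$\lim_{r\to0^+}\ \sup_{x\ge0}\ r\left|\int_0^\infty \tau(x+u)e^{-(r+it)u}\,du\right|=0\qquad(t\in E),\tag{1}$$
but they require $E$ to be countable. See also [Ch, BP].

Other developments concern sharp constants [DV2], remainders [D], two-sided bounds [TV] and operator theory [BaS]. To my knowledge, these two classes of exceptional sets have not been enlarged.

### New results

**Theorem A.** *The Debruyne–Vindas theorem holds for an arbitrary set $E\subset\mathbb R$.*

The theorems of [AOR] and [AB] hold in every Banach space, and in that generality the null set cannot be dispensed with. Indeed, the $c_0$-valued series $\sum e_nz^n$ has uniformly bounded partial sums on the whole circle. So Theorem A needs an argument that depends on the space of values.

Theorem A is a special case of a more general result. For $t\in\mathbb R$ and $r>0$ put $k_{t,r}(y)=e^{-r|y|+ity}$, and define
$$M(t,r)=\sup_{x\in\mathbb R}|\tau*k_{t,r}(x)|,\qquad m(t,r)=\limsup_{x\to+\infty}|\tau*k_{t,r}(x)|,$$
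$$B(\tau)=\{t\in\mathbb R:\ M(t,r)=O(1)\text{ as }r\to0^+\}.$$
By Fubini's theorem,
$$\tau*k_{t,r}(x)=e^{itx}\int_0^\infty re^{-ru}\int_{x-u}^{x+u}\tau(y)e^{-ity}\,dy\,du.\tag{2}$$
Hence every $t$ at which the bound (II) holds belongs to $B(\tau)$.

A *gauge* is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(r)/r$ is nonincreasing. Let $\mathcal H^h$ be the corresponding Hausdorff outer measure, defined by covers with open intervals. Thus $h(r)=r$ gives Lebesgue measure and $h\equiv1$ gives counting measure. All $O$ and $o$ estimates in $r$ refer to $r\to0^+$, and no uniformity in $t$ is assumed.

**Theorem B.** *Let $\tau$ be admissible, and suppose that*
$$\Sigma(\tau)\subset B(\tau)\cup\bigcup_{j\ge1}A_j,\tag{3}$$
*where for each $j$ there is a gauge $h_j$ satisfying one of the following:*

* **(O)** *$\mathcal H^{h_j}(A_j)=0$, and $r\,m(t,r)=O(h_j(r))$ for every $t\in A_j$;*
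* **(o)** *$A_j$ is $\sigma$-finite for $\mathcal H^{h_j}$, and $r\,m(t,r)=o(h_j(r))$ for every $t\in A_j$.*

*Then $\tau(x)\to0$ as $x\to\infty$.*

For example, let $0<\alpha<1$. By (2), on a set of zero $\alpha$-dimensional measure it is enough to have
$$\Big|\int_a^b\tau(y)e^{-ity}\,dy\Big|\le C_t(1+b-a)^{1-\alpha}\qquad(0\le a<b).$$
The case $h\equiv1$ of (o) covers countable sets satisfying (1). This follows from $k_{t,r}=2r\,k^+*k^-$, where $k^\pm$ are the restrictions of $k_{t,r}$ to the two half-lines.

None of the size conditions can be weakened.

**Theorem C.** *Let $E\subset\mathbb R$ be closed and let $h$ be a gauge. Consider the assertion that every admissible $\tau$ with $\Sigma(\tau)\subset E$, satisfying a given hypothesis at each $t\in E$, tends to zero.*

| | Hypothesis | The assertion holds if and only if |
|---|---|---|
| (a) | $rM(t,r)=O(h(r))$ | $\mathcal H^h(E)=0$ or $h(r)=O(r)$ |
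| (b) | $r\,m(t,r)=O(h(r))$ | $\mathcal H^h(E)=0$ |
| (c) | $rM(t,r)=o(h(r))$ | $E$ is $\sigma$-finite for $\mathcal H^h$ |
| (d) | $r\,m(t,r)=o(h(r))$ | $E$ is $\sigma$-finite for $\mathcal H^h$ |

*When the assertion fails, there is a counterexample that is bounded and uniformly continuous on $[0,\infty)$ and whose Laplace transform continues analytically across $i(\mathbb R\setminus E)$.*

Thus boundedness of $M$ is the only case in which the Hausdorff measure condition can be dropped.

Finally, a complex Banach space $X$ has the *analytic Riemann–Lebesgue property* (ARL), studied by Bu and Chill [BC], if the Taylor coefficients of every bounded holomorphic function $\mathbb D\to X$ tend to zero. This holds whenever such functions have radial limits almost everywhere, for example for $\mathbb C$, reflexive spaces and $L^1$. It fails for $c_0$. The definitions above apply to $X$-valued functions, with norms in place of absolute values.

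**Theorem D.** *Consider bounded uniformly continuous functions $\tau:[0,\infty)\to X$ in place of admissible functions.*

1. *With $B(\tau)$ deleted from (3), Theorem B holds for every $X$.*
2. *If $X$ has ARL, Theorem B holds as stated.*
3. *If $X$ fails ARL, some such $\tau$ has $B(\tau)=\mathbb R$ and does not tend to zero.*

Section 7 removes the null-set hypothesis from the related power series and Wiener–Ikehara theorems, and from the characterization of local pseudofunctions in [DV].

The main new step is Proposition 4.2, which says that boundedness of $M(t,\cdot)$ forces $m(t,r)\to0$ at almost every such $t$. It uses the sawtooth domains of Privalov and Calderón [Cal]. The perturbation of analytic discs in Lemma 4.1 is in the spirit of the Hardy martingale constructions of [BuS]. The partition of unity in Section 3 is a simple version of that of Harvey and Polking [HP].

## 2. Reduction to bounded functions

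We write $\hat f(\xi)=\int f(y)e^{-i\xi y}dy$, and $\check\varphi$ for the inverse transform. Then
$$\hat k_{t,r}(\xi)=\frac{2r}{r^2+(\xi-t)^2}.$$
We use the following published result.

**Boundedness theorem** [DV, Theorem 3.1]. *Suppose that $F$ converges for $\operatorname{Re}s>0$ and has pseudomeasure behavior at $0$. If $\tau$ is slowly decreasing, or if $e^x\tau(x)$ is nonnegative and nondecreasing, then $\tau(x)=O(1)$ as $x\to\infty$.*

**Lemma 2.1.** *It suffices to prove Theorem B for bounded $\tau$.*

*Proof.* We check that $F$ has pseudomeasure behavior at $0$. This is clear if $0\notin\Sigma(\tau)$.

Otherwise (3) gives $m(0,r)<\infty$ for some $r$. The function $v=\tau*k_{0,r}$ is continuous and equals $e^{rx}v(0)$ for $x\le0$, so it is bounded. Also $2r\tau=r^2v-v''$. Thus $2rF(s)$ equals $(r^2-s^2)\int_0^\infty v(y)e^{-sy}dy$ plus a polynomial, and this has pseudomeasure behavior.

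By the boundedness theorem, $\tau$ is bounded on some $[x_0,\infty)$. Replace it by $0$ on $[0,x_0]$. This changes $F$ by an entire function. It changes $\tau*k_{t,r}$ by a function that is bounded independently of $t,r$ and tends to zero at infinity. So $\Sigma(\tau)$, $B(\tau)$ and $m$ are unchanged. ∎

In Sections 3 and 4, $\tau$ is bounded and strongly measurable with values in a Banach space $X$, and $C$ denotes absolute constants. The functions $M(\cdot,r)$ and $m(\cdot,r)$ are then continuous, because $t\mapsto k_{t,r}$ is continuous into $L^1$.

The boundary distribution of $F$ is $\hat\tau$, and $\langle\hat\tau,e^{ix\xi}\varphi\rangle=2\pi\,\tau*\check\varphi(x)$. This always tends to zero as $x\to-\infty$. Therefore, for open $V$,
$$V\cap\Sigma(\tau)=\varnothing\iff \lim_{x\to+\infty}\tau*\check\varphi(x)=0\ \text{ for all }\varphi\in\mathcal D(V).\tag{4}$$

## 3. A covering criterion

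For $A\subset\mathbb R$ put
$$\Lambda(A)=\inf\Big\{\sum_j r_j\,m(t_j,r_j):\ A\subset\bigcup_j(t_j-r_j,t_j+r_j),\ 0<r_j\le1\Big\},$$
where the covers are at most countable. The set function $\Lambda$ is monotone and countably subadditive.

**Proposition 3.1.** *If $\Lambda(\Sigma(\tau))=0$, then $\Sigma(\tau)=\varnothing$.*

*Proof.* For a compactly supported Lipschitz function $\psi$, the Cauchy–Schwarz inequality and Plancherel's theorem give the Carlson–Beurling inequality
$$\|\check\psi\|_1\le C\|\psi\|_2^{1/2}\|\psi'\|_2^{1/2}.\tag{5}$$
On such functions define the seminorm $N(\psi)=\limsup_{x\to+\infty}\|\tau*\check\psi(x)\|$. It has two properties.

*(i) If $\operatorname{supp}\psi$ is disjoint from $\Sigma(\tau)$, then $N(\psi)=0$.*

Take $\chi\in\mathcal D(\mathbb R\setminus\Sigma(\tau))$ equal to $1$ on $\operatorname{supp}\psi$. Then $\tau*\check\psi=(\tau*\check\chi)*\check\psi$, which tends to zero by (4) and dominated convergence.

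*(ii) If $\psi$ is supported in $[t-2r,t+2r]$ and has Lipschitz constant at most $L/r$, then $N(\psi)\le CL\,r\,m(t,r)$.*

Put $\psi^\sharp(\xi)=\frac12\big(1+(\xi-t)^2/r^2\big)\psi(\xi)$. Then $|\psi^\sharp|\le CL$ and $|(\psi^\sharp)'|\le CL/r$. By (5), $\psi^\sharp=\hat f$ with $\|f\|_1\le CL$. Since $\psi=r\hat k_{t,r}\psi^\sharp$, we have $\tau*\check\psi=r(\tau*k_{t,r})*f$. The function $\tau*k_{t,r}$ is bounded, so Fatou's lemma gives (ii).

Now let $\varphi\in\mathcal D(\mathbb R)$ and $\varepsilon>0$. Cover the compact set $\Sigma(\tau)\cap\operatorname{supp}\varphi$ by finitely many intervals $I_j=(t_j-r_j,t_j+r_j)$ with
$$1\ge r_1\ge\dots\ge r_n,\qquad \sum_j r_j\,m(t_j,r_j)<\varepsilon.$$
Set
$$\chi_j(\xi)=\min\{1,(2-|\xi-t_j|/r_j)_+\},\qquad \Phi_0=0,\qquad\Phi_j=\max_{i\le j}\chi_i .$$
By the ordering of the radii, $\Phi_j$ and $\Phi_{j-1}$ both have Lipschitz constant at most $1/r_j$. They agree outside $\operatorname{supp}\chi_j$. Hence (ii) applies to $\psi_j=\varphi\,(\Phi_j-\Phi_{j-1})$ with $L=2\|\varphi\|_\infty+\|\varphi'\|_\infty$.

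Since $\Phi_n=1$ on $\bigcup I_j$, property (i) applies to $\varphi(1-\Phi_n)$. Therefore
$$N(\varphi)\le\sum_jN(\psi_j)\le CL\varepsilon .$$
So $N(\varphi)=0$, and (4) finishes the proof. ∎

**Lemma 3.2.** *If $A$ satisfies (O) or (o) for a gauge $h$, then $\Lambda(A)=0$.*

*Proof.* We first show that, for $c>0$ and any set $A$,
$$\limsup_{r\to0^+}\frac{r\,m(t,r)}{h(r)}<c\ \text{ on }A\quad\Longrightarrow\quad\Lambda(A)\le c\,\mathcal H^h(A).\tag{6}$$
The sets $G_n=\{t:\ r\,m(t,r)\le c\,h(r)\text{ for }0<r\le1/n\}$ are closed and increasing, and they cover $A$. Put $G_0=\varnothing$ and $D_n=A\cap(G_n\setminus G_{n-1})$.

An open interval of length $r\le1/n$ that meets $D_n$ lies in $(t-r,t+r)$ for some $t\in D_n$. Hence $\Lambda(D_n)\le c\,\mathcal H^h(D_n)$. Closed sets are Carathéodory measurable for $\mathcal H^h$, so $\sum_n\mathcal H^h(D_n)=\mathcal H^h(A)$. This proves (6).

In case (O), apply (6) to the parts of $A$ where the upper limit is less than $c=1,2,\dots$. In case (o), apply it to countably many pieces of finite measure and let $c\to0$ on each piece. ∎

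## 4. Bounded means vanish almost everywhere

Let $K\subset\mathbb R$ be compact and nonempty. Put $d(t)=\operatorname{dist}(t,K)$ and
$$\Omega=\{r+it:\ r>d(t)\}.$$
This is a Jordan domain on the Riemann sphere. Its finite boundary is $\partial\Omega=\{d(t)+it:t\in\mathbb R\}$, which contains $iK$. The point $\infty$ has harmonic measure zero.

The function $r+it\mapsto r-d(t)$ is $\sqrt2$-Lipschitz. So for $\sigma>0$ and $\zeta\in\overline\Omega+\sigma$,
$$\overline D(\zeta,\sigma/2)\subset\Omega,\qquad \overline D(\zeta,\sigma/4)\subset\Omega+\sigma/2,\tag{7}$$
where $\overline D$ denotes a closed disc.

**Lemma 4.1.** *Let $X$ have ARL, let $G:\Omega\to X$ be bounded and holomorphic, and let $\omega$ be harmonic measure for $\Omega$ at a point $s_0$. Then*
$$J(\sigma):=\sup_{\ell\in X^*,\ \|\ell\|\le1}\int_{\partial\Omega}\sigma\,|\ell(G'(\zeta+\sigma))|\,d\omega(\zeta)\longrightarrow0\qquad(\sigma\to0^+).$$

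*Proof.* Suppose that $J(\sigma)>\delta>0$ for arbitrarily small $\sigma$. We construct holomorphic maps $\theta_k:\mathbb D\to\Omega$ and integers $0=N_0<N_1<\cdots$ with the following properties:

* $\theta_k(0)=s_0$, and $\theta_k(\mathbb D)\subset\Omega+\varepsilon_k$ for some $\varepsilon_k>0$;
* $\theta_{k+1}$ and $\theta_k$ have the same Taylor coefficients up to order $N_k$;
* the $N_{k+1}$-th Taylor coefficient of $G\circ\theta_{k+1}$ has norm greater than $\delta/8$.

The functions $G\circ\theta_k$ are then uniformly bounded, and each of their Taylor coefficients is eventually constant in $k$. They converge locally uniformly to a bounded holomorphic function whose coefficients of orders $N_1,N_2,\dots$ have norm greater than $\delta/8$. This contradicts ARL.

Start with $\theta_0\equiv s_0$, and suppose $\theta_k$ and $N_k$ are given. Choose $\sigma<\varepsilon_k$ with $J(\sigma)>\delta$. By Harnack's inequality we may take $\sigma$ so small that the harmonic measure $\omega'$ for $\Omega$ at $s_0-\sigma$ satisfies $\omega'\ge\omega/2$.

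Let $\gamma:\mathbb D\to\Omega+\sigma$ be a conformal bijection with $\gamma(0)=s_0$. It extends to a homeomorphism of the closures in the sphere. Any finite initial segment of the Taylor series of a holomorphic self-map of $\mathbb D$ is matched by a finite Blaschke product [G, proof of Theorem I.2.1]. Let $b$ be such a product, matching $\gamma^{-1}\circ\theta_k$ up to order $N_k$.

Then $\eta=\gamma\circ b$ matches $\theta_k$ up to order $N_k$. It is finite and continuous on $\overline{\mathbb D}$ except at finitely many boundary points. Since $b(0)=0$, the map $b$ preserves normalized Lebesgue measure $\lambda$ on $\mathbb T$. Hence $\eta-\sigma$ carries $\lambda$ to $\omega'$, and for some $\ell$ with $\|\ell\|\le1$,
$$\int_{\mathbb T}\sigma|\ell(G'(\eta))|\,d\lambda>\delta/2 .$$
Taking a suitable Fejér mean of the conjugate sign of $\ell(G'(\eta))$, we obtain a trigonometric polynomial $q$ with $|q|\le1$ on $\mathbb T$ and
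$$\Big\|\int_{\mathbb T}\sigma\,G'(\eta)\,q\,d\lambda\Big\|>\delta/2.\tag{8}$$

For $N>N_k+\deg q$, the function $z^Nq(z)$ is a polynomial, bounded by $1$ on $\mathbb D$ and vanishing at $0$ to order greater than $N_k$. Put
$$\theta(z)=\eta(z)+\tfrac\sigma4z^Nq(z).$$
By (7), $\theta(\mathbb D)\subset\Omega+\sigma/2$. Expanding $G$ about $\eta(z)$ for $z\in\mathbb T$, we find that the $N$-th Taylor coefficient of $G\circ\theta$ is
$$\sum_{p\ge0}\int_{\mathbb T}a_p(z)z^{(p-1)N}\,d\lambda(z),\qquad a_p=\frac{G^{(p)}(\eta)}{p!}\Big(\frac{\sigma q}4\Big)^p .$$
The functions $a_p$ do not depend on $N$ and are continuous off a finite set. By (7) and Cauchy's estimates, $\|a_p\|\le2^{-p}\|G\|_\infty$.

By the Riemann–Lebesgue lemma for Bochner integrals, the sum tends to $\int a_1\,d\lambda$ as $N\to\infty$. By (8), this limit has norm greater than $\delta/8$. So we may take $N_{k+1}=N$ large and $\theta_{k+1}=\theta$. ∎

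**Proposition 4.2.** *Let $X$ have ARL. Suppose that $M(t,r)\le L$ for all $t\in K$ and $r>0$. Then, for all $t\in K$ and $r>0$,*
$$m(t,r)\le CL\,P(r+it),\qquad\text{where}\quad P(r+it)=\frac1\pi\int_{\mathbb R\setminus K}\frac{r\,d\xi}{r^2+(\xi-t)^2}.$$
*In particular, $m(t,r)\to0$ as $r\to0^+$ for almost every $t\in K$.*

*Proof.* **Step 1: a bound for general kernels.** Let $f\in L^1(\mathbb R)$ be continuous, and suppose that $f''$ is a finite measure, with total variation $\|f''\|$. For $\rho>0$ we have $f=k_{0,\rho}*\nu$, where $\nu=(\rho^2f-f'')/(2\rho)$. By Fubini's theorem,
$$\int\tau(y)f(y)e^{-it_0y}\,dy=\int e^{-it_0x}\,(\tau*k_{t_0,\rho})(x)\,d\nu(x).$$
Therefore
$$\Big\|\int\tau(y)f(y)e^{-it_0y}\,dy\Big\|\le\frac L2\big(\rho\|f\|_1+\rho^{-1}\|f''\|\big)\qquad(t_0\in K,\ \rho>0).\tag{9}$$

Every $r+it\in\overline\Omega$ has $t=t_0+a$ with $t_0\in K$ and $|a|\le r$. For real $x$, the function $g_x(y)=e^{-r|x-y|-iay}$ satisfies
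$$|g_x'|\le\sqrt2\,r|g_x|,\qquad |g_x''|\le2r^2|g_x|\,dy+2r\,\delta_x.\tag{10}$$
Taking $f=g_0$ and $\rho=r$ in (9) gives $\|F\|\le CL$ on $\Omega$.

**Step 2: a family of harmonic functions.** Fix $\beta\in C^2(\mathbb R)$ with $\beta(v)=ve^{1-v}$ for $v\ge0$ and $\beta(v)=0$ for $v\le-1$. For $\sigma>0$ put $x=1/\sigma$ and
$$U_\sigma(r+it)=\int_0^\infty\beta(\sigma y)\,\tau(y)\,e^{-r|x-y|+it(x-y)}\,dy\qquad(r\ge0).$$
Since $\beta(\sigma\,\cdot)\tau$ is integrable, $U_\sigma$ is bounded and continuous on the closed right half-plane and harmonic inside. We need three facts about it.

First, on the imaginary axis,
$$U_\sigma(it)=-e^{1+itx}\,\sigma F'(\sigma+it).\tag{11}$$

Second, $|\beta(\sigma y)-1|\le C\sigma|y-x|$. So for fixed $r>0$,
$$U_\sigma(r+it)-\tau*k_{t,r}(1/\sigma)\longrightarrow0\qquad(\sigma\to0^+).\tag{12}$$

Third,
$$\|U_\sigma\|\le CL\quad\text{on }\overline\Omega,\ \text{ for every }\sigma>0.\tag{13}$$
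To see this, apply (9) with $f(y)=\beta(\sigma y)g_x(y)$ and $\rho=\max(r,\sigma)$. The function $\beta^*=|\beta|+|\beta'|+|\beta''|$ is bounded and integrable, so
$$\int\beta^*(\sigma y)|g_x(y)|\,dy\le C\min(1/\sigma,1/r)=C/\rho .$$
Thus $\|f\|_1\le C/\rho$. By (10) and the product rule,
$$|f''|\le C\rho^2\beta^*(\sigma y)|g_x(y)|\,dy+2r\,\delta_x,$$
so $\|f''\|\le C\rho$. This proves (13), including the case $r=0$.

**Step 3: harmonic measure.** Fix $t\in K$ and $r>0$. Let $\omega$ be harmonic measure for $\Omega$ at $s_0=r+it$. For $\|\ell\|\le1$ we have $\ell(U_\sigma(s_0))=\int_{\partial\Omega}\ell(U_\sigma)\,d\omega$. Use (11) on $iK$ and (13) on the rest of the boundary, and take the supremum over $\ell$. This gives
$$\|U_\sigma(s_0)\|\le e\,J(\sigma)+CL\,\omega(\partial\Omega\setminus iK),$$
where $J$ is as in Lemma 4.1 with $G=F$. That lemma applies by Step 1. Letting $\sigma\to0^+$ and using (12), we obtain
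$$m(t,r)\le CL\,\omega(\partial\Omega\setminus iK).$$

If $\zeta=d(u)+iu$ with $u\notin K$, then $(u-d(u),u+d(u))$ is disjoint from $K$, so $P(\zeta)\ge1/2$. For $\varepsilon>0$,
$$P(s_0+\varepsilon)=\int_{\partial\Omega}P(\zeta+\varepsilon)\,d\omega(\zeta)\ge\int_{\partial\Omega\setminus iK}P(\zeta+\varepsilon)\,d\omega(\zeta).$$
Letting $\varepsilon\to0$ gives $\omega(\partial\Omega\setminus iK)\le2P(s_0)$, which proves the inequality.

Finally, $P$ is the Poisson integral of the indicator of $\mathbb R\setminus K$. Hence $P(r+it)\to0$ as $r\to0^+$ for almost every $t\in K$. ∎

**Corollary 4.3.** *If $X$ has ARL, then $\Lambda(B(\tau))=0$.*

*Proof.* Since $M(t,r)\le2\|\tau\|_\infty/r$, the set $B(\tau)$ is the union of the compact sets
$$K_n=\{t:\ |t|\le n,\ M(t,r)\le n\text{ for all }r>0\}.$$
By Proposition 4.2, $r\,m(t,r)=o(r)$ on $B(\tau)$ outside a Lebesgue null set. On that null set we still have $r\,m(t,r)=O(r)$. Apply Lemma 3.2 to both parts, with $h(r)=r$. ∎

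## 5. Proofs of Theorems A, B and D

**Theorem B and Theorem D(1), (2).** We may assume that $\tau$ is bounded, using Lemma 2.1 in the scalar case. Lemma 3.2 gives $\Lambda(A_j)=0$ for every $j$. If $X$ has ARL, in particular if $X=\mathbb C$, Corollary 4.3 gives $\Lambda(B(\tau))=0$. In each case $\Lambda(\Sigma(\tau))=0$, so $\Sigma(\tau)=\varnothing$ by Proposition 3.1.

The functions $\check\varphi$ with $\varphi\in\mathcal D(\mathbb R)$ are dense in $L^1$. By (4), $\tau*f(x)\to0$ for every $f\in L^1$. In particular, $\int_x^{x+\delta}\tau\to0$ for every $\delta>0$.

For uniformly continuous $\tau$ this implies $\tau(x)\to0$. For real slowly decreasing $\tau$ and $\varepsilon>0$, there is $\delta>0$ such that, for large $x$,
$$\frac1\delta\int_{x-\delta}^x\tau-\varepsilon\le\tau(x)\le\frac1\delta\int_x^{x+\delta}\tau+\varepsilon .$$
So again $\tau(x)\to0$. For complex $\tau$, apply this last step to the real and imaginary parts. ∎

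**Theorem A.** The function $\tau_1(x)=\tau(x)-\sum b_ne^{it_nx}$, $x\ge0$, is admissible. By (I), $\Sigma(\tau_1)\subset E$. Since no $t_n$ lies in $E$, the function $\tau_1$ also satisfies (II), and so $E\subset B(\tau_1)$ by (2). Apply Theorem B. ∎

**Theorem D(3).** Let $f(z)=\sum c_nz^n$ be bounded on $\mathbb D$ with $c_n\not\to0$. Fix $\vartheta\in\mathcal D(0,1)$ with $\vartheta(1/2)=1$, and put
$$\tau(y)=\sum_{n\ge0}c_n\vartheta(y-n),\qquad\text{so that}\quad F(s)=f(e^{-s})\int_0^1\vartheta(y)e^{-sy}\,dy.\tag{14}$$
Then $\tau$ is bounded and Lipschitz and does not tend to zero. Also, $F$ is bounded on $\operatorname{Re}s>0$. We have $\int\hat k_{t,r}=2\pi$ and
$$\tau*k_{t,r}(x)=\lim_{\sigma\to0^+}\frac1{2\pi}\int F(\sigma+i\xi)\,\hat k_{t,r}(\xi)\,e^{ix\xi}\,d\xi .$$
Hence $M(t,r)\le\|F\|_\infty$ for all $t,r$, and $B(\tau)=\mathbb R$. ∎

## 6. Proof of Theorem C

Sufficiency follows from Theorem B, because $m\le M$. For necessity, put $w(r)=h(r)/r$. It is enough to construct counterexamples as follows.

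* **Case 1: $\mathcal H^h(E)>0$.** We need $m=O(w)$, and also $M=O(w)$ if $w$ is unbounded.
* **Case 2: $E$ is not $\sigma$-finite for $\mathcal H^h$.** We need $M=o(w)$.

In Case 2, $w$ is necessarily unbounded, since otherwise $\mathbb R$ itself is $\sigma$-finite. In either case choose a compact $K\subset E$ with the same property as $E$.

**Step 1: a measure.** We use two classical results. Let $h$ be continuous and nondecreasing, positive for $r>0$, with $h(0^+)=0$, and let $K\subset\mathbb R$ be compact.

* *Frostman's lemma* [Car, Chapter II]. If $\mathcal H^h(K)>0$, then $K$ carries a probability measure $\mu$ with $\mu(I)\le\mathrm{const}\cdot h(|I|)$ for all intervals $I$.
* *Besicovitch's theorem* [Be, R]. If $K$ is not $\sigma$-finite for $\mathcal H^h$, then $\mathcal H^{h_1}(K)>0$ for some function $h_1=o(h)$ of the same kind.

Write $\mu^*(r)=\sup_t\mu([t-r,t+r])$. Our gauge is continuous and satisfies $h(2r)\le2h(r)$. We therefore obtain a probability measure $\mu$ on $K$ with $\mu^*=O(h)$ in Case 1 and $\mu^*=o(h)$ in Case 2. If instead $h(0^+)>0$, use a point mass in Case 1, and a nonatomic measure on the uncountable set $K$ in Case 2.

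Let $W(r)=\sup_t\int\hat k_{t,r}\,d\mu$. A dyadic decomposition gives
$$\frac{W(r)}{w(r)}\le\frac8{h(r)}\sum_{n\ge0}4^{-n}\mu^*(2^nr)\le8\sum_{n\ge0}2^{-n}\frac{\mu^*(2^nr)}{h(2^nr)} .$$
The ratio $\mu^*/h$ is bounded on $(0,\infty)$. Hence $W=O(w)$ in Case 1 and, by dominated convergence, $W=o(w)$ in Case 2.

**Step 2: sparse translates.** Let $\mu_j$ be the convolution of $\mu$ with a smooth probability density supported in $[-1/j,1/j]$. Put $g_j(y)=\int e^{i\xi y}d\mu_j(\xi)$. These are Schwartz functions with $g_j(0)=1$. The functions $g_j$ and $g_j'$ are bounded uniformly in $j$, and
$$\|g_j*k_{t,r}\|_\infty\le W(r).$$

Choose $r_j\downarrow0$. If $w$ is unbounded, arrange that $\sum_{i\le j}\|g_i\|_1\le\sqrt{w(r_j)}$. Next choose $R_j$ such that
$$|g_j(y)|+|g_j'(y)|+(|g_j|*k_{0,r_j})(y)\le2^{-j-1}(1+|y|)^{-j}\qquad(|y|\ge R_j).\tag{15}$$
Finally choose $x_j\to\infty$ such that the intervals $[x_j-R_j,x_j+R_j]$ are disjoint and lie in $(0,\infty)$. Define
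$$g(y)=\sum_{j\ge1}g_j(y-x_j).$$
By (15), $g$ is bounded and Lipschitz, $|g(x_j)|\ge1/2$, and $g$ decays faster than any power at $-\infty$. On $V=\mathbb R\setminus K$, the distribution $\hat g=2\pi\sum e^{-ix_j\xi}\mu_j$ is a locally finite sum of smooth functions.

Fix $r$ and consider $g*k_{t,r}(x)$.

* Among the terms with $r_j\le r$, at most one has $|x-x_j|<R_j$. It contributes at most $W(r)$, and by (15) the others contribute at most $1$ in total.
* The finitely many terms with $r_j>r$ tend to zero as $x\to\infty$. If $w$ is unbounded, their sum is also at most $\sqrt{w(r)}$ in modulus.

Consequently, every $\tau$ with $\tau-g\in L^1(\mathbb R)$ satisfies
$$m(t,r)\le W(r)+1,\tag{16}$$
and, if $w$ is unbounded,
$$M(t,r)\le W(r)+\sqrt{w(r)}+1+\|\tau-g\|_1.\tag{17}$$
Since $w(r)\ge w(1)$ for $r\le1$, these are the bounds required in the two cases.

**Step 3: analytic continuation.** Let $\tau_1=g\,1_{[0,\infty)}$, with Laplace transform $F_1$. Since $g$ decays rapidly at $-\infty$, the boundary distribution $\hat\tau_1$ is a smooth function $f$ on $V$. Put
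$$\varepsilon(t)=\frac1{(1+t^2)(1+|f''(t)|)},\qquad D=\{\sigma+it:\ t\in V,\ -\varepsilon(t)<\sigma<0\}.$$
On $D$ define
$$H(\sigma+it)=f(t)-i\sigma f'(t),\qquad Q=\bar\partial H=\tfrac12\sigma f''(t).$$
The function $Q$ is bounded and integrable on $D$. With $dA$ denoting area measure, put
$$\tau_0(y)=\frac1\pi\iint_DQ(\zeta)e^{\zeta y}\,dA(\zeta)\qquad(y\ge0).$$
This function is continuous and tends to zero. It is also integrable, since
$$\|\tau_0\|_1\le\frac1{2\pi}\int_V\varepsilon(t)|f''(t)|\,dt<\infty.$$
Its Laplace transform is
$$F_0(s)=\frac1\pi\iint_D\frac{Q(\zeta)}{s-\zeta}\,dA(\zeta).$$
The last integral is continuous on $\mathbb C$ and satisfies $\bar\partial F_0=Q\,1_D$.

Thus $H-F_0$ is holomorphic in $D$. On $iV$ it has the same distributional boundary values from the left as $F_1-F_0$ has from the right. By the one-variable edge-of-the-wedge theorem, $F_1-F_0$ continues analytically across $iV\supset i(\mathbb R\setminus E)$.

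The function $\tau=\tau_1-\tau_0$ is bounded and uniformly continuous on $[0,\infty)$ and does not tend to zero. Since $\tau-g\in L^1(\mathbb R)$, the bounds (16) and (17) apply. This is the required counterexample. ∎

**Remark.** The constant bound in (II) cannot be replaced by any unbounded majorant in Theorem A. Let $v\ge1$ be nondecreasing and unbounded. If the $x_j$ are sparse enough, then $\tau=\sum_j\vartheta(\cdot-x_j)$ satisfies $\int_a^b|\tau|\le\mathrm{const}\cdot v(b-a)$ for all $a<b$, and $\tau$ does not tend to zero.

## 7. Consequences

The first corollary removes the null-set hypothesis from [AOR], for spaces with ARL, and from [DV, Theorem 6.4].

**Corollary 7.1.** *Let $X$ have ARL and let $f(z)=\sum c_nz^n$ be an $X$-valued holomorphic function on $\mathbb D$. Suppose that at each $\zeta\in\mathbb T$, either $f$ continues analytically or $\sup_N\|\sum_{n\le N}c_n\zeta^n\|<\infty$. Then $c_n\to0$. For $X=\mathbb C$, local pseudofunction boundary behavior may replace analytic continuation.*

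*Proof.* If the first alternative holds everywhere, the result is immediate; for pseudofunctions it is [DV, Proposition 6.1].

Otherwise $(c_n)$ is bounded, and we define $\tau$ by (14). The first alternative at $e^{-it}$ gives $t\notin\Sigma(\tau)$. The second gives $t\in B(\tau)$, by (2) and the identity
$$\int_0^{N+1}\tau(y)e^{-ity}dy=\hat\vartheta(t)\sum_{n\le N}c_ne^{-int}.$$
By Theorem D, $c_n=\tau(n+\frac12)\to0$. ∎

The next corollary removes the null-set hypothesis from [DV, Theorem 4.1].

**Corollary 7.2.** *Let $V\subset\mathbb R$ be open and $f\in\mathcal D'(V)$. Suppose that near each $t\in V$, the distribution $f(\xi)$ is either a local pseudofunction or $(\xi-t)$ times a local pseudomeasure. Then $f$ is a local pseudofunction on $V$.*

*Proof.* Let $\varphi\in\mathcal D(V)$. Since $f$ is a local pseudomeasure, $\varphi f=\hat g$ with $g$ bounded and uniformly continuous. Put $\tau=g\,1_{[0,\infty)}$.

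If $\hat g$ is a pseudofunction near $t$, then $t\notin\Sigma(\tau)$ by (4), because $g-\tau$ is supported in $(-\infty,0]$.

Otherwise, split $\varphi f$ with a smooth cutoff at $t$. The hypothesis near $t$, and division by $\xi-t$ away from $t$, give $\hat g=(\xi-t)\hat u$ on $\mathbb R$ with $u$ bounded. Then $g(y)e^{-ity}=-i\big(u(y)e^{-ity}\big)'$, so $t\in B(\tau)$ by (2).

Theorem B gives $g(x)\to0$ as $x\to+\infty$, and reflection gives the same at $-\infty$. Hence $\varphi f$ is a pseudofunction. ∎

In particular, an admissible $\tau$ tends to zero if, at each point $it$, either $F$ has pseudofunction behavior or $F(s)/(s-it)$ has pseudomeasure behavior. Indeed, $\tau$ is eventually bounded by the boundedness theorem, Corollary 7.2 applied to $\hat\tau$ gives $\Sigma(\tau)=\varnothing$, and Theorem B applies. Used for $\tau(x)-b-\int_0^xg$ with $g\in L^\infty$, this is [DV, Theorem 5.1] with an arbitrary exceptional set.

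**Corollary 7.3 (Wiener–Ikehara).** *Let $S$ be nondecreasing and vanish on $(-\infty,0)$, and let $G(s)=\int_{0^-}^\infty e^{-sx}dS(x)$ converge for $\operatorname{Re}s>1$. Let $E\subset\mathbb R\setminus\{0\}$ be any set. Suppose that $G(s+1)-a/s$ has pseudofunction behavior at $it$ for every $t\notin E$, and that*
$$\sup_{x>0}\Big|\int_{0^-}^xe^{-(1+it)y}\,dS(y)\Big|<\infty\qquad\text{for every }t\in E.$$
*Then $e^{-x}S(x)\to a$.*

*Proof.* The function $\tau(x)=e^{-x}S(x)$ has transform $F(s)=G(s+1)/(s+1)$, and
$$F(s)-\frac as=\frac{G(s+1)-a/s-a}{s+1}.$$
So (I) holds with $N=1$, $t_1=0$ and $b_1=a$. In particular, $F$ has pseudomeasure behavior at $0$, and $\tau$ is bounded by the boundedness theorem.

Since $\tau(x+u)-\tau(x)\ge-(1-e^{-u})\tau(x)$ for $u\ge0$, the function $\tau$ is slowly decreasing. Integration by parts gives (II). Apply Theorem A. ∎
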